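\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-parametric sets without Faltings' theorem]{Non-parametric sets of regular realizations without Faltings' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig and Legrand proved that, for many finite groups $G$, finitely many regular Galois extensions of $\Qq(T)$ with group $G$ never specialize to all Galois extensions of $\Qq$ with group $G$. We give a short proof of their theorem, in a slightly stronger form. Faltings' theorem is replaced by an argument in Kummer theory, which needs only the theorems of Hermite and Chebotarev. No genus is computed, and no result on elliptic curves or on Grunwald problems is used.
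\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topic of the paper}

Let $G$ be a finite group. A \emph{$G$-extension} is a Galois extension of fields with group $G$, and a $G$-extension $E/\Qq(T)$ is \emph{regular} if $E\cap\Qb=\Qq$. Its \emph{specializations} are its residue fields $E_t$ at the points $t\in\mathbb{P}^1(\Qq)$ that are not branch points. A set of regular $G$-extensions of $\Qq(T)$ is \emph{$1$-parametric} if every $G$-extension of $\Qq$ is a specialization of one of its members. The first groups without a finite $1$-parametric set were found by K\"onig and Legrand \cite{KL18}. Our purpose is to simplify the proof of their main theorem.

\subsection{Finite sets}

We prove the following statement, in which $D_n$ is the dihedral group of order $2n$.

\begin{theorem}\label{main}
Let $G$ be one of the following groups:
\begin{itemize}
\item[(a)] a group whose order is composite and prime to $6$,
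\item[(b)] an abelian group of composite order,
\item[(c)] $D_n$, with $n$ composite and $n\neq 9$,
\item[(d)] ${\rm GL}_n(\mathbb{F}_q)$, with $n\geq2$ and $q\geq3$,
\item[(e)] $S_n$, with $n\geq4$.
\end{itemize}
Let $\cE$ be a non-empty finite set of regular $G$-extensions of $\Qq(T)$. Then infinitely many $G$-extensions of $\Qq$ are specializations of no member of $\cE$.
\end{theorem}

This contains both parts of \cite[Theorem 1.1]{KL18}.\footnote{The empty set is set aside there too; see \cite[\S1.2 and Theorems 5.1--2]{KL18}. It is $1$-parametric exactly when $G$ is not a Galois group over $\Qq$. By the theorems of Shafarevich and Hilbert, this does not happen for solvable or symmetric groups.} That theorem omits a few of the small groups above, and it treats the symmetric groups and seven abelian groups only when $\cE$ has one element. We do not consider the variants over other number fields, or the conditional results on infinite sets, given in \cite[\S5]{KL18}.

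\subsection{Earlier work and method}

The idea of \cite{KL18}, which we keep, is to fix a field $F$ and to vary a $G$-extension containing $F$. There, Faltings' theorem shows that a subextension of genus at least $2$ specializes to $F$ only finitely often. Genus $0$ and genus $1$ then require a long case analysis. It draws on embedding theorems of Ikeda and Neumann, on Grunwald problems for dihedral groups, and on quadratic twists of rank $0$ of elliptic curves.

A local method was later introduced by K\"onig, Legrand, and Neftin \cite[\S\S6--7]{KLN19} for groups with a non-cyclic abelian subgroup. K\"onig and Neftin \cite[\S3]{KN22} added further local obstructions. Lemma \ref{local} and Proposition \ref{crit1} below are forms of results from these two papers, which build on Beckmann's work \cite{Bec91}. We prove them directly, borrowing from \cite{KLN19} the use of Eisenstein's theorem. The extra cases in Theorem \ref{main} come from this method, and we claim no novelty for them.

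The local method does not reach groups such as $\Zz/25\Zz$ or $D_{25}$. For these, the specializations of a single extension realize every possible behaviour at any finite set of large primes \cite[Theorem 1.1]{KN22}, and the only proof known to us rests on Faltings' theorem.

The new step, Proposition \ref{crit2}, does not try to show that few points $t$ satisfy $E_t=F$. It shows only that, for suitable $F$, there are finitely many primes such that no such $t$ is congruent to a branch point at all of them. A $G$-extension that contains $F$ and ramifies at all these primes is then not a specialization. The proof starts with a classical Chevalley--Weil descent (compare \cite{DG95}), and the statement is in the spirit of Stoll's results on finite subschemes of abelian varieties \cite[\S3]{Sto07}. We use no result from either paper.

\subsection{Framework of the paper}

In \S2, we describe specializations near a branch point. Two criteria for a field not to be a specialization are derived in \S3, and fields satisfying them are constructed in \S4. The groups of Theorem \ref{main} are checked in \S5.

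\section{Basics}

\subsection{Notation}

We view $\Qb$ inside $\mathbb{C}$ and write $\Gamma=\Gal(\Qb/\Qq)$ and $\Gamma_K=\Gal(\Qb/K)$. A \emph{place over} a prime $p$ is a valuation $v$ of $\Qb$ with $v(p)=1$. Its decomposition and inertia groups are $\Gamma_v$ and $I_v$. We say that $t\in\Qq$ \emph{meets} $b\in\Qb$ at $v$ if $v(t-b)>0$. The \emph{field of} a continuous epimorphism $\rho:\Gamma\to G$ is the fixed field of its kernel. Euler's function is denoted by $\varphi$.

From now on, $G$ is a finite group and $\cE$ is a non-empty finite set of regular $G$-extensions of $\Qq(T)$. After a M\"obius change of variable over $\Qq$, no member of $\cE$ is branched at $\infty$. Let $B\subset\Qb$ be the set of all their branch points, and $\cE'$ the set of all their Galois subextensions over $\Qq(T)$. Both sets are finite, and $B$ is stable under $\Gamma$.

\subsection{Classical results}

Besides Chebotarev's density theorem, we use the following four results.

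\smallskip\noindent
\emph{Hilbert} \cite[Chapter 3]{Ser92}. For each number field $K$, a regular $G$-extension of $\Qq(T)$ has a specialization $L$ with group $G$ such that $L\cap K=\Qq$.

\smallskip\noindent
\emph{Hermite.} Only finitely many number fields of bounded degree are unramified outside a given finite set of primes.

\smallskip\noindent
\emph{Eisenstein} \cite[\S11.4]{BG06}. If a series in $\Qb((s))$ is algebraic over $\Qb(s)$, then its coefficients lie in a number field and are integral outside a finite set of primes.

\smallskip\noindent
\emph{Branch Cycle Lemma} \cite[Lemma 2.8]{Vol96}. Let $I$ be an inertia group at a branch point $b$ of a regular Galois extension of $\Qq(T)$. Then $[\Qq(b):\Qq]$ is at least the number of conjugacy classes of the Galois group that contain a generator of $I$.

\subsection{Specializations near a branch point}

\begin{lemma}\label{local}
There are a finite Galois extension $K/\Qq$ and a finite set $S$ of primes such that the following holds for each place $v$ over a prime $p\notin S$ and each $E\in\cE'$.
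\begin{itemize}
\item[(1)] The field $K$ contains $B$, the $|G|$-th roots of unity, and the $|G|$-th roots of all differences of points of $B$. The prime $p$ is unramified in $K$ and does not divide $|G|$. The points of $B$ are $v$-integral, and $v(b-b')=0$ for distinct $b,b'\in B$.
\item[(2)] If $p$ ramifies in a specialization $E_t$, then $t\in\Qq\setminus B$ and $t$ meets a branch point of $E$ at $v$.
\item[(3)] Suppose that $t\in\Qq\setminus B$ meets $b\in B$ at $v$, and let $e$ be the ramification index of $E$ at $b$. Then an element of $\Gamma_v\cap\Gamma_K$ acts trivially on $E_t$ if and only if it fixes $\sqrt[e]{t-b}$.
\end{itemize}
\end{lemma}

By (1), we have $I_v\subset\Gamma_K$, a rational number meets at most one point of $B$ at $v$, and the choice of the root in (3) is immaterial.

\begin{proof}
Write each $E\in\cE'$ as the splitting field of a monic separable polynomial $P\in\Zz[T][Y]$, with discriminant $\Delta\in\Zz[T]$. Let $Z\supset B$ be the set of roots of all these discriminants. For $b\in Z$, the roots of $P$ are Laurent series in $s=(T-b)^{1/e}$, where $e\geq1$ is the ramification index of $E$ at $b$. For $b=\infty$, they are Laurent series in $s=1/T$, and $e=1$.

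By Eisenstein's theorem, we can choose $K$ and $S$ so that (1) holds and all coefficients of these finitely many series are $v$-integral elements of $K$. Enlarging $S$, we may also assume that
\begin{itemize}
\item[--] the points of $Z$ are $v$-integral and distinct modulo $v$,
\item[--] the leading coefficient of each $\Delta$ is prime to $p$,
\item[--] $p$ is unramified in the finitely many specializations at points of $Z\cup\{\infty\}$.
\end{itemize}
The hypotheses of (2) and (3) then both force $t\in\Qq\setminus Z$. So $P(t,Y)$ is separable, with splitting field $E_t$.

Suppose that $t$ meets some $b\in Z$ at $v$, and put $s_0=\sqrt[e]{t-b}$; or suppose that $v(t)<0$, and put $b=\infty$ and $s_0=1/t$. As $v(s_0)>0$, the roots $y(s)$ of $P$ converge $v$-adically at $s_0$. Their values are the roots of $P(t,Y)$, and so are distinct. An element $\sigma\in\Gamma_v\cap\Gamma_K$ sends $s_0$ to $\zeta s_0$ with $\zeta^e=1$, and by continuity it sends $y(s_0)$ to $y(\zeta s_0)$. Since $e$ is the ramification index, the substitution $s\mapsto\zeta s$ permutes the roots of $P$ trivially if and only if $\zeta=1$. Hence $\sigma$ acts trivially on $E_t$ if and only if it fixes $s_0$. This proves (3).

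If $p$ ramifies in $E_t$, then $v(t)<0$ or $v(\Delta(t))>0$, so the previous paragraph applies to some $b$. As $I_v$ acts non-trivially on $E_t$, we get $e>1$. This proves (2).
\end{proof}

Fix such $K$ and $S$. We shall prove the following for the groups of Theorem \ref{main}:

\smallskip\noindent
$(*)$ \emph{some $G$-extension of $\Qq$ ramifies at a prime outside $S$ and is a specialization of no member of $\cE$.}

\smallskip\noindent
Since $S$ may be replaced by any larger finite set, this yields infinitely many such extensions.

\section{Criteria for non-parametricity}

\subsection{A local criterion}

\begin{proposition}\label{crit1}
Let $L$ be a specialization of a member of $\cE$, and let $v$ be a place over a prime $p\notin S$ that ramifies in $L$.
\begin{itemize}
\item[(1)] If $p$ splits completely in $K$, then the image of $\Gamma_v$ in $\Gal(L/\Qq)$ is cyclic.
\item[(2)] If $\gamma\in\Gamma_v$ acts on $K$ as complex conjugation, then $\gamma^2$ acts trivially on $L$.
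\end{itemize}
\end{proposition}

\begin{proof}
Write $L=E_t$. By Lemma \ref{local}, $t$ meets a branch point $b$ at $v$, and an element of $\Gamma_v\cap\Gamma_K$ is trivial on $L$ exactly when it fixes $s_0=\sqrt[e]{t-b}$.

In (1), we have $\Gamma_v\subset\Gamma_K$. So $\sigma\mapsto\sigma(s_0)/s_0$ embeds the image of $\Gamma_v$ into the group of $e$-th roots of unity.

In (2), $t$ also meets $\gamma(b)$ at $v$, so $\gamma(b)=b$. Thus $\gamma(s_0)=\zeta s_0$ with $\zeta^e=1$, and $\gamma^2(s_0)=\bar\zeta\zeta s_0=s_0$. As $\gamma^2\in\Gamma_v\cap\Gamma_K$, we are done.
\end{proof}

\subsection{A global criterion}

\begin{proposition}\label{crit2}
Let $F\subset L$ be finite Galois extensions of $\Qq$ with $L\cap K=\Qq$, and let $q\notin S$ be a prime that ramifies in $F$. Then there is a non-empty finite set $\Sigma$ of primes outside $S$, all completely split in $LK$, with the following property. A $G$-extension $L'/\Qq$ is a specialization of no member of $\cE$ as soon as
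\begin{itemize}
\item[(a)] $F\subset L'$,
\item[(b)] for some $m$, the prime $q$ has ramification index $m$ in a Galois subfield of $L'$ whose group is $\Zz/m\Zz$ with $\varphi(m)\geq4$, or $D_m$ with $\varphi(m)\geq8$,
\item[(c)] every prime of $\Sigma$ ramifies in $L'$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M$ be the compositum of $LK$ and all number fields of degree at most $|G|\cdot[K:\Qq]$ that are unramified outside $S$ and the primes ramified in $F$. Then $M/\Qq$ is Galois, and it is finite by Hermite's theorem. For each element of $\Gal(M/LK)$, choose a prime outside $S$, unramified in $M$, that has this element as a Frobenius. Let $\Sigma$ be the set of the chosen primes.

Suppose that $L'$ satisfies (a)--(c) and is the specialization at $t$ of a member of $\cE$. As $L'$ has the full group $G$, each Galois subfield of $L'$ is the specialization at $t$ of a member of $\cE'$ with the same group. In particular, $F=E_t$ for some $E\in\cE'$.

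\smallskip\noindent
\emph{Step 1: a branch point with at least four conjugates.}
Fix a place $w$ over $q$. By Lemma \ref{local}(2), $t\in\Qq\setminus B$ meets a branch point $b$ of $E$ at $w$. Consider the member of $\cE'$ that specializes to the subfield in (b). By Lemma \ref{local}(3), its ramification index at $b$ is divisible by $m$. Its inertia group at $b$ is therefore the cyclic subgroup of order $m$ of $\Zz/m\Zz$ or $D_m$. The generators of this subgroup fill $\varphi(m)$ or $\varphi(m)/2$ conjugacy classes, respectively. By the Branch Cycle Lemma, the $\Gamma$-orbit $O$ of $b$ has at least four points.

\smallskip\noindent
\emph{Step 2: radicals that lie in $M$.}
Let $e$ be the common ramification index of $E$ at the points of $O$. Write $t=t_1/t_2$ with coprime integers $t_1,t_2$, and put
\[
x_c=t_1-ct_2=t_2(t-c)\in K^\times\qquad(c\in O).
\]
Let $v$ be a place over a prime outside $S$. If $t$ does not meet $c$ at $v$, then $x_c$ is a $v$-unit. If it does, then $t_2$ is a $v$-unit. Since $I_v$ fixes the $e$-th roots of the $v$-units of $K$, Lemma \ref{local}(3) shows that, for $\sigma\in I_v$,
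\begin{equation}\label{move}
\sigma\text{ moves }\sqrt[e]{x_c}\iff t\text{ meets }c\text{ at }v\text{ and }\sigma\text{ is non-trivial on }F.
\end{equation}
In particular, $K(\sqrt[e]{x_c})$ is unramified outside $S$ and the primes ramified in $F$. Hence $\sqrt[e]{x_c}\in M$ for all $c\in O$.

\smallskip\noindent
\emph{Step 3: an element of $\Gamma_{LK}$ that moves exactly two radicals.}
Take $\sigma_0\in I_w$ that is non-trivial on $F$. By \eqref{move}, it moves $\sqrt[e]{x_c}$ exactly for $c=b$. As $L\cap K=\Qq$, there is $\tau\in\Gamma_L$ with $\tau(b)\neq b$. Since $\tau(x_c)=x_{\tau(c)}$, the element $\tau\sigma_0\tau^{-1}$ of $\Gamma_K$ moves $\sqrt[e]{x_c}$ exactly for $c=\tau(b)$. So the commutator
\[
\sigma=\tau\sigma_0\tau^{-1}\sigma_0^{-1}
\]
moves $\sqrt[e]{x_c}$ exactly for $c\in\{b,\tau(b)\}$. It lies in $\Gamma_L\cap\Gamma_K=\Gamma_{LK}$, because $\Gamma_L$ and $\Gamma_K$ are normal in $\Gamma$.

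\smallskip\noindent
\emph{Step 4: the contradiction.}
By the choice of $\Sigma$, there are a place $v$ over a prime of $\Sigma$ and an element $\gamma\in\Gamma_v$ that agrees with $\sigma$ on $M$. By (c) and Lemma \ref{local}(2), $t$ meets some $b'\in B$ at $v$. Let $c\in O\setminus\{b'\}$. Then $t-c$ is congruent modulo $v$ to $b'-c$, which is a $v$-unit and an $e$-th power in $K$. By Hensel's lemma, $t-c$ is an $e$-th power in the completion of $K$ at $v$, so $\gamma$ fixes $\sqrt[e]{t-c}$. Thus $\gamma$ moves $\sqrt[e]{x_c}$ if and only if it moves $\sqrt[e]{t_2}$, a condition that does not depend on $c$.

However, as $|O|\geq4$, the set $O\setminus\{b'\}$ contains both a point of $\{b,\tau(b)\}$ and a point outside this pair. This contradicts Step 3.
\end{proof}

\section{Solving embedding problems}

We now add ramification to a given $G$-extension while keeping one of its quotients. We do so by the standard device of multiplying an epimorphism by a character or a cocycle; compare \cite[\S2.1]{Ser92} and \cite[Chapter IX]{NSW08}.

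\subsection{Central kernels}

\begin{proposition}\label{central}
Let $z\in G$ be central of prime order $\ell$, and let $x\in G$. Assume that either
\begin{itemize}
\item[(1)] $\langle x,z\rangle$ is not cyclic, or
\item[(2)] $\ell=2$ and $x^2\neq1$.
\end{itemize}
Then $(*)$ holds.
\end{proposition}

\begin{proof}
As $\cE\neq\emptyset$, Hilbert's theorem gives an epimorphism $\rho:\Gamma\to G$ whose field $L$ satisfies $L\cap K=\Qq$. By Chebotarev's theorem, there is a place $v$ over a prime $p\notin S$, unramified in $L$, with a Frobenius $\gamma\in\Gamma_v$ such that $\rho(\gamma)=x$ and $\gamma$ acts on $K$ trivially in case (1), and as complex conjugation in case (2).

In both cases $\ell$ divides $p-1$. The subfield of degree $\ell$ of the $p$-th cyclotomic field gives a character $\chi:\Gamma\to\langle z\rangle$ with $\chi(I_v)=\langle z\rangle$. The homomorphism $\rho'=\chi\rho$ agrees with $\rho$ modulo $\langle z\rangle$ and satisfies $\rho'(I_v)=\langle z\rangle$. So it is onto $G$, and its field ramifies at $p$. Moreover $\rho'(\Gamma_v)=\langle x,z\rangle$, and $\rho'(\gamma^2)=x^2$ in case (2). Now apply Proposition \ref{crit1}.
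\end{proof}

\subsection{Abelian kernels}

\begin{lemma}\label{twist}
Let $\rho:\Gamma\to G$ be an epimorphism with field $L$, let $N$ be an abelian normal subgroup of $G$, and let $a\in N$. Let $\Sigma$ be a non-empty finite set of primes outside $S$ that split completely in $LK$. Then there is an epimorphism $\rho':\Gamma\to G$, equal to $\rho$ modulo $N$, whose inertia groups at all primes of $\Sigma$ are conjugate to $\langle a\rangle$. Given a prime $q\notin S\cup\Sigma$, we may also require that $\rho$ and $\rho'$ have conjugate inertia groups at $q$.
\end{lemma}

\begin{proof}
We may assume that $N$ is generated by the conjugates of $a$. Let $\Gamma$ act on $N$ by conjugation through $\rho$; then $\Gamma_{LK}$ acts trivially. Choose one prime of $LK$ over each prime of $\Sigma$. Take $\beta\in LK$ with valuation $1$ at the chosen primes and $0$ at all other primes over $\Sigma\cup\{q\}$. If $n$ is the order of $a$, the Kummer character of $\sqrt[n]{\beta}$ gives a homomorphism $\chi:\Gamma_{LK}\to\langle a\rangle\subset N$. It maps the inertia groups at the chosen primes onto $\langle a\rangle$, and it is unramified at the other primes over $\Sigma\cup\{q\}$.

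Let $f:\Gamma\to N$ be a cocycle representing the corestriction of $\chi$, and put $\rho'(\sigma)=f(\sigma)\rho(\sigma)$. This is a homomorphism, equal to $\rho$ modulo $N$. For each place $v$, the double coset formula \cite[Chapter I, \S5]{NSW08} gives
\[
[f|_{I_v}]=\sum_{g\in I_v\backslash\Gamma/\Gamma_{LK}}
{\rm cor}\big(({}^g\chi)|_{I_v\cap\Gamma_{LK}}\big)\quad\text{in }H^1(I_v,N),
\]
where $({}^g\chi)(\sigma)=g\cdot\chi(g^{-1}\sigma g)$. If $v$ lies over $q$, all terms vanish. Then $f|_{I_v}$ is a coboundary, so $\rho'|_{I_v}$ is conjugate to $\rho|_{I_v}$. If $v$ lies over a chosen prime, then $I_v\subset\Gamma_{LK}$ and only the term $g=1$ remains. So $\rho'|_{I_v}=\chi|_{I_v}$, which has image $\langle a\rangle$.

Finally, the image $H$ of $\rho'$ contains $a$, and $HN=G$. Since $N$ centralizes $a$, every conjugate of $a$ in $G$ is a conjugate by an element of $H$. Hence $N\subset H$ and $H=G$.
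\end{proof}

\begin{proposition}\label{abelian}
Let $\rho:\Gamma\to G$ be an epimorphism whose field $L$ satisfies $L\cap K=\Qq$, and let $I\subset G$ be its inertia group at a prime $q\notin S$. Assume that
\begin{itemize}
\item[(1)] $G$ has a non-trivial abelian normal subgroup $N$ with $I\not\subset N$,
\item[(2)] $G$ has a quotient $\Zz/m\Zz$ with $\varphi(m)\geq4$, or $D_m$ with $\varphi(m)\geq8$, in which the image of $I$ has order $m$.
\end{itemize}
Then $(*)$ holds.
\end{proposition}

\begin{proof}
By (1), $q$ ramifies in $F=L^N$. Take $\Sigma$ from Proposition \ref{crit2}; it does not contain $q$, since its primes split in $L$. Apply Lemma \ref{twist} with $\Sigma$, $q$, and any $a\in N\setminus\{1\}$. The field of $\rho'$ satisfies conditions (a)--(c) of Proposition \ref{crit2}.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to check $(*)$ for each group in the theorem.

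\subsection{Groups of order prime to $6$}

By the Feit--Thompson theorem \cite{FT63}, which \cite{KL18} also uses here, groups of odd order are solvable. So $G$ has a normal subgroup $H$ of prime index $\ell\geq5$, and $H\neq1$ because $|G|$ is composite. Let $N$ be the last non-trivial term of the derived series of $H$. It is abelian and normal in $G$.

Let $K'$ be the compositum of $K$ and the finitely many fields of degree $\ell$ that are unramified outside $S$. Hilbert's theorem gives a $G$-extension $L/\Qq$ with $L\cap K'=\Qq$. Then $L^H$ ramifies at some prime $q\notin S$, and Proposition \ref{abelian} applies with $N$ and the quotient $G/H\cong\Zz/\ell\Zz$.

\subsection{Abelian and dihedral groups}

A non-cyclic abelian group contains a subgroup $\langle x,z\rangle\cong(\Zz/\ell\Zz)^2$ for some prime $\ell$, so Proposition \ref{central}(1) applies. It also applies to $D_n$ for even $n$, with $z$ the rotation of order $2$ and $x$ a reflection. If $G$ is cyclic of even order at least $4$, use Proposition \ref{central}(2) with $x$ a generator.

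Now let $G$ be $\Zz/n\Zz$ or $D_n$, with $n$ odd and composite, and $n\neq9$ in the dihedral case. Then $\varphi(n)\geq6$, and $\varphi(n)\geq8$ if $n\neq9$. Let $A=\langle a\rangle$ be the cyclic normal subgroup of order $n$. Choose a $G$-extension $L_0/\Qq$ with $L_0\cap K=\Qq$ and a prime $q\notin S$ that splits completely in $L_0K$. Lemma \ref{twist}, applied with $\Sigma=\{q\}$, gives a $G$-extension $L/\Qq$ with inertia group $A$ at $q$ and with $L^A=L_0^A$.

The field $L\cap K$ is unramified at $q$, so it lies in $L^A\subset L_0$ and therefore equals $\Qq$. Proposition \ref{abelian} now applies, with $N$ a subgroup of $A$ of prime order and with $G$ itself as the quotient.

\subsection{Symmetric groups}

Let $G=S_n$ with $n\geq4$. Choose a prime $p\notin S$ that splits completely in $K$, and an integer $u$ that is not a square modulo $p$. The separable polynomial
\[
P_0(Y)=(Y^2-p)(Y^2-u)\prod_{j=1}^{n-4}(Y-j)
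\]
has a ramified splitting field over $\Qq_p$, with group $(\Zz/2\Zz)^2$. By the Chinese remainder theorem, there is a monic $P\in\Zz[Y]$ of degree $n$, arbitrarily close to $P_0$ $p$-adically, whose reductions modulo three other large primes are separable with factorization types $(n)$, $(1,n-1)$, and $(1,\dots,1,2)$. Its Galois group over $\Qq$ is doubly transitive and contains a transposition, so it is $S_n$. By Krasner's lemma, we may assume that $P$ and $P_0$ have the same splitting field over $\Qq_p$. Proposition \ref{crit1}(1) then gives $(*)$.

\subsection{Linear groups}

Let $G={\rm GL}_n(\mathbb{F}_q)$ with $n\geq2$ and $q\geq3$. Choose $\lambda\in\mathbb{F}_q^\times$ of prime order $\ell$. The central element $z={\rm diag}(\lambda,\dots,\lambda)$ and the element $x={\rm diag}(\lambda,1,\dots,1)$ generate $(\Zz/\ell\Zz)^2$, so Proposition \ref{central}(1) applies. This completes the proof of Theorem \ref{main}. \qed

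\begin{thebibliography}{NSW08}

\bibitem[Bec91]{Bec91}
S.~Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J. Reine Angew. Math. \textbf{419} (1991), 27--53.

\bibitem[BG06]{BG06}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[DG95]{DG95}
H.~Darmon and A.~Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem[FT63]{FT63}
W.~Feit and J.~G. Thompson, \emph{Solvability of groups of odd order}, Pacific J. Math. \textbf{13} (1963), 775--1029.

\bibitem[KL18]{KL18}
J.~K\"onig and F.~Legrand, \emph{Non-parametric sets of regular realizations over number fields}, J. Algebra \textbf{497} (2018), 302--336; arXiv:1612.06577.

\bibitem[KLN19]{KLN19}
J.~K\"onig, F.~Legrand, and D.~Neftin, \emph{On the local behaviour of specializations of function field extensions}, Int. Math. Res. Not. IMRN (2019), no.~9, 2951--2980; arXiv:1709.03094.

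\bibitem[KN22]{KN22}
J.~K\"onig and D.~Neftin, \emph{The Hilbert--Grunwald specialization property over number fields}, arXiv:2112.15467.

\bibitem[NSW08]{NSW08}
J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Ser92]{Ser92}
J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[Sto07]{Sto07}
M.~Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\bibitem[V\"ol96]{Vol96}
H.~V\"olklein, \emph{Groups as Galois groups: an introduction}, Cambridge University Press, 1996.

\end{thebibliography}

\end{document}
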